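\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Enveloping tilting classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pdim}{\operatorname{p.dim}}
\newcommand{\fdim}{\operatorname{f.dim}}
\newcommand{\hgt}{\operatorname{ht}}
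\newcommand{\ModR}{\mathrm{Mod}\textrm{-}R}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
We determine, for every $n$, the enveloping $n$-tilting classes over an arbitrary commutative ring $R$. Let $\G_0\supseteq\dots\supseteq\G_{n-1}$ be the Gabriel topologies attached to the class by Hrbek and \v{S}\v{t}ov\'{\i}\v{c}ek, and let $\G_n=\{R\}$. The class is enveloping if and only if $\G_0$ is a perfect Gabriel topology and the ring of quotients $(R/I)_{\G_i}$ is a perfect ring for all $1\leq i\leq n$ and $I\in\G_{i-1}$. The case $n=1$ is a theorem of Bazzoni and Le Gros. Over any associative ring, we prove that a tilting class is enveloping if and only if the cokernels of special preenvelopes can be chosen in a class which is closed under direct limits and left Ext-orthogonal to it. If $n=1$ or the ring is commutative, this amounts to the existence of a perfect decomposition for a single module. We show that the latter criterion fails for a noncommutative ring with $n=2$.
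\end{abstract}

\maketitle

\section{Introduction}

A complete cotorsion pair $(\A,\B)$ approximates every module from the right by $\A$ and from the left by $\B$. These approximations become invariants of the module only when they can be chosen minimal, that is, when covers and envelopes exist. The model result is Bass's theorem~\cite{Bass} that every module has a projective cover exactly when the projective modules are closed under direct limits, together with his description of the rings where this happens.

Closure under direct limits is also the general source of envelopes. By a theorem of Enochs and Xu \cite[Theorem 2.2.6]{Xu}, $\B$ is enveloping as soon as every module has a special $\B$-preenvelope whose cokernel lies in a fixed subclass of $\A$ closed under direct limits and extensions. For tilting cotorsion pairs, Angeleri H\"ugel, \v{S}aroch and Trlifaj~\cite{AST} proved that $\A$ is covering only if it is closed under direct limits. The question of when the tilting class itself is enveloping (see \cite[Section 13.5, Problem 1]{GT12}) is different in nature, since this may happen while $\A$ is not closed under direct limits.

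Bazzoni and Le Gros~\cite{BLG}, extending~\cite{B}, answered this question for $1$-tilting classes over commutative rings. By Hrbek~\cite{H} such a class consists of the $\G$-divisible modules for a Gabriel topology $\G$. They proved that it is enveloping if and only if $\G$ is perfect and $R/J$ is a perfect ring for all $J\in\G$. For larger $n$, Hrbek and Le Gros~\cite{HLG} showed that the minimal tilting class over a Cohen--Macaulay ring of finite Krull dimension is enveloping. Partial results for $n$-tilting classes over commutative rings were announced by Le Gros in 2021 as joint work with Herbera~\cite{LG}; we know these only from abstracts of talks.

In this paper we remove both the restriction on $n$ and the commutativity from the theorem of~\cite{BLG}.

Over a commutative ring, $n$-tilting classes correspond to certain sequences $\G_0\supseteq\dots\supseteq\G_{n-1}$ of Gabriel topologies, by Hrbek and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{HS}. Put $\G_n=\{R\}$. We prove in Theorem~\ref{T:main} that the tilting class is enveloping if and only if
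\[
\begin{cases}
\G_0\text{ is a perfect Gabriel topology, and}\\
(R/I)_{\G_i}\text{ is a perfect ring for all }1\leq i\leq n\text{ and }I\in\G_{i-1}.
\end{cases}
\]
In that case the class is determined by the flat epimorphism $R\to R_{\G_0}$, and a Cousin complex provides an explicit tilting module. For noetherian rings the result becomes a Cohen--Macaulay condition (Corollary~\ref{C:noeth}). We also determine when the left class is covering (Corollary~\ref{C:covers}), which was done for $n=1$ in~\cite{BLG2}.

Over an arbitrary ring, we prove that if $\B$ is enveloping and closed under direct limits, then the cokernels of the $\B$-envelopes form a class closed under direct limits. Consequently the condition of Enochs and Xu, with closure under extensions omitted, is necessary and sufficient for every tilting class (Theorem~\ref{T:converse}). With closure under extensions retained, it says that there is a tilting coresolution $0\to R\to T_0\to\dots\to T_n\to0$ in which $T_1\oplus\dots\oplus T_n$ has a perfect decomposition. This stronger condition is necessary for $n=1$ over any ring (Theorem~\ref{T:general}) and for all $n$ over a commutative ring, but not in general (Example~\ref{Ex:noncomm}). For $n\geq2$ and noncommutative rings our characterisation is thus a closure property, and we do not obtain a ring-theoretic one.

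Several ideas are borrowed. The local splitting of the canonical presentation of a direct limit was used to study covers by Bazzoni, Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{BPS}; in Section~\ref{S:env} we apply it to envelopes. The link between envelopes and perfect decompositions, for tilting classes arising from flat epimorphisms, appears in \cite{BLG,BP}. Over noetherian rings, tilting modules were built from local cohomology by Hrbek, Nakamura and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{HNS}, and a prime by prime filtration like that of Section~\ref{S:cousin} is used in~\cite{HLG}. For $n=1$, the bound on the projective dimension of $R_{\G_0}$ contained in Proposition~\ref{P:in-A} is due to Positselski~\cite{Pos}.

Section~\ref{S:prelim} collects the background. Sections~\ref{S:env} and~\ref{S:general} treat arbitrary rings. In Section~\ref{S:gab} we recall the classification of tilting classes over commutative rings and draw some consequences. The necessity of the conditions displayed above is proved in Section~\ref{S:necessity}, and their sufficiency in Section~\ref{S:cousin}, which ends with the main theorem and its applications.

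\section{Preliminaries}\label{S:prelim}

Rings are associative and unital, modules are right modules, and classes of modules are closed under isomorphisms. We write $\C^{\perp_1}$ and $\C^\perp$ for the right orthogonal classes of $\C$ with respect to $\Ext^1_R$ and to all $\Ext^k_R$ with $k\geq1$, and similarly on the left. The summands of direct sums of copies of $M$ form the class $\Add M$.

A class closed under direct limits is closed under direct summands. To check closure under direct limits, it is enough to consider continuous well-ordered direct systems \cite[Corollary 1.7 and the remark after it]{AR}.

A map $\mu\colon M\to B$ with $B\in\B$ is a \emph{$\B$-preenvelope} if every map from $M$ to a module in $\B$ factors through $\mu$. It is a \emph{$\B$-envelope} if, in addition, every endomorphism $f$ of $B$ with $f\mu=\mu$ is an automorphism. The class $\B$ is \emph{enveloping} if every module has a $\B$-envelope. Covers and covering classes are defined dually.

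Let $(\A,\B)$ be a \emph{cotorsion pair}, so $\A={}^{\perp_1}\B$ and $\B=\A^{\perp_1}$. A monomorphism $M\to B$ with $B\in\B$ and cokernel in $\A$ is a \emph{special} preenvelope, and the pair is \emph{complete} if every module has one. Preenvelopes by $\B$ are injective, and we treat them as inclusions. We use the following standard facts.
\begin{itemize}
\item Every $\B$-envelope is special \cite[Lemma 2.1.2]{Xu}.
\item If $M$ has a $\B$-envelope, then every $\B$-preenvelope $M\subseteq D$ decomposes as $D=E\oplus H$ with $M\subseteq E$ an envelope \cite[Proposition 1.2.2]{Xu}.
\item $\A$ is closed under transfinite extensions (Eklof's lemma, \cite[Lemma 6.2]{GT12}).
\item For a set $\clS$ of modules, every module $M$ embeds in some $D\in\clS^{\perp_1}$ with $D/M$ a transfinite extension of modules in $\clS$ (the Eklof--Trlifaj theorem, \cite[Theorem 6.11]{GT12}).
\end{itemize}

\begin{defn}
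A class $\C\subseteq\A$ is \emph{sufficient} if every module has a special $\B$-preenvelope with cokernel in $\C$.
\end{defn}

Let $n\geq1$. A module $T$ is \emph{$n$-tilting} if $\pdim T\leq n$, $\Add T\subseteq T^\perp$, and there is an exact sequence
\begin{equation}\label{E:cores}
0\to R\to T_0\to T_1\to\dots\to T_n\to0\qquad\text{with }T_i\in\Add T.
\end{equation}
We call any such sequence a \emph{tilting coresolution}, and break it into short exact sequences $0\to A_i\to T_i\to A_{i+1}\to0$ with $A_0=R$ and $A_{n+1}=0$. The \emph{$n$-tilting class} $\T=T^\perp$ belongs to a complete cotorsion pair $(\A,\T)$ with $\A={}^\perp\T$ and $\A\cap\T=\Add T$. The class $\A$ is closed under kernels of epimorphisms, and $\T$ is closed under direct limits. If $n=1$, then $\T$ is also closed under quotients. For all this see \cite[Chapter 13]{GT12}.

A module $M$ has a \emph{perfect decomposition} if it is the direct sum of a locally T-nilpotent family of modules with local endomorphism rings. By \cite[Theorem 1.4]{AS}, this holds if and only if $\bigoplus M_\alpha\to\varinjlim M_\alpha$ splits for every totally ordered direct system in $\Add M$. In particular, $\Add M$ is then closed under direct limits. It is also equivalent to the endomorphism ring of $M$ being topologically perfect \cite[Theorem 10.4]{PS}.

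Finally, a ring is \emph{perfect} if all its flat modules are projective. A commutative ring is perfect if and only if it is a finite product of local rings with T-nilpotent maximal ideals~\cite{Bass}. We count the zero ring as perfect.

\section{Envelopes}\label{S:env}

In this section $R$ is any ring and $(\A,\B)$ is a complete cotorsion pair such that $\B$ is closed under direct limits. The goal is to show that the cokernels of envelopes are closed under direct limits when $\B$ is enveloping.

The countable case of the first lemma is in \cite[Section 1.4]{Xu}.

\begin{lem}\label{L:sums}
If $\B$ is enveloping, then every direct sum of $\B$-envelopes is a $\B$-envelope.
\end{lem}
\begin{proof}
A preenvelope $M\subseteq D$ with projection $\pi\colon D\to C=D/M$ is an envelope exactly when $1-g\pi$ is invertible for all $g\colon C\to D$, that is, when $\pi$ lies in the Jacobson radical of the category $\ModR$. This radical is an ideal, so finite direct sums of envelopes are envelopes.

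An arbitrary direct sum $M=\bigoplus M_\alpha\subseteq D=\bigoplus D_\alpha$ of envelopes is a preenvelope. Write $D=E\oplus H$ with $M\subseteq E$ an envelope, and let $e$ be the projection onto $H$. An element $x\in H$ lies in a finite subsum $D'$. The composite $e'\colon D'\to D\xrightarrow{e}D\to D'$ vanishes on $M\cap D'$, so $1-e'$ is invertible. Since $e'(x)=x$, we get $x=0$.
\end{proof}

The next lemma says that each element of a preenvelope depends only on a bounded part of the module.

\begin{lem}\label{L:continuity}
Let $N\subseteq E$ be a $\B$-preenvelope, and let $N$ be the union of an ascending chain $(N_\alpha)_{\alpha<\kappa}$ of submodules, where $\kappa$ is a limit ordinal. For each $x\in E$ there is $\alpha<\kappa$ with the following property: every map $g\colon N\to B$ with $B\in\B$ and $g(N_\alpha)=0$ extends to a map $\theta\colon E\to B$ with $\theta(x)=0$.
\end{lem}
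\begin{proof}
Put $N_{<\alpha}=\sum_{\beta<\alpha}N_\beta$. We define a continuous chain $(W_\alpha)_{\alpha\leq\kappa}$ with $N_{<\alpha}\subseteq W_\alpha$. Let $W_0=0$, and let $W_{\alpha+1}$ be a special preenvelope of the pushout of $W_\alpha\supseteq N_{<\alpha}\subseteq N_\alpha$. Then $W=W_\kappa$ contains $N$, and it lies in $\B$, being the union of the $W_{\alpha+1}$.

By construction $N_\beta\cap W_\beta=N_{<\beta}$ for all $\beta$. Considering the least $\beta$ for which $N_\beta$ contains a given element, we deduce that $N\cap W_\alpha=N_{<\alpha}$ for all $\alpha$. Therefore
\[
(N+W_{\beta+1})/(N+W_\beta)\cong W_{\beta+1}/(N_\beta+W_\beta)\in\A,
\]
and Eklof's lemma gives $W/(N+W_\alpha)\in\A$ for all $\alpha$.

Choose $a\colon E\to W$ fixing $N$, and $\alpha<\kappa$ with $a(x)\in W_\alpha$. A map $g$ as in the statement vanishes on $N\cap W_\alpha$, so it extends by zero on $W_\alpha$ to $N+W_\alpha$. It extends further to $W$ because $\Ext^1_R(W/(N+W_\alpha),B)=0$. Composing with $a$ gives $\theta$.
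\end{proof}

\begin{prop}\label{P:cokernels}
If $\B$ is enveloping, then the class of cokernels of $\B$-envelopes is closed under direct limits.
\end{prop}
\begin{proof}
Let $(C_\alpha)_{\alpha<\kappa}$ be a direct system of such cokernels, where $\kappa$ is a limit ordinal, and let $L$ be its direct limit. Put $C=\bigoplus C_\alpha$. By Lemma~\ref{L:sums} there is an envelope
\[
0\to M\to D\xrightarrow{\pi}C\to0.
\]
The kernel $K$ of $C\to L$ is the union of the ascending chain of the modules $K_\alpha=\Ker(\bigoplus_{\beta\leq\alpha}C_\beta\to C_\alpha)$, and each $K_\alpha$ is a direct summand of $C$. Put $N=\pi^{-1}(K)$ and $N_\alpha=\pi^{-1}(K_\alpha)$. Then $D/N\cong L$, so it is enough to prove that $N\subseteq D$ is an envelope.

Let $N\subseteq E$ be an envelope. There are maps $p\colon E\to D$ fixing $N$ and $s\colon D\to E$ fixing $M$. Then $ps$ is an automorphism of $D$ fixing $M$, and after replacing $s$ by $s(ps)^{-1}$ we have $ps=1$. So $e=1-sp$ is a projection of $E$ onto $H=\Ker p$, and $H\in\B$. As $e$ vanishes on $M$, there is $h\colon K\to H$ with $e|_N=h\pi|_N$.

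Let $x\in H$, and choose $\alpha$ for $x$ as in Lemma~\ref{L:continuity}. Take a retraction $\rho\colon C\to K_\alpha$ and put
\[
\varphi=h\rho\pi p\colon E\to H.
\]
Then $\varphi$ agrees with $e$ on $N_\alpha$, and $\varphi(x)=0$. Hence $(e-\varphi)|_N$ extends to some $\theta\colon E\to H$ with $\theta(x)=0$. The endomorphism $\psi=e-\varphi-\theta$ of $E$ vanishes on $N$, so $1-\psi$ is invertible. But $\psi(x)=x$, whence $x=0$. Thus $H=0$ and $p$ is an isomorphism.
\end{proof}

\begin{thm}\label{T:converse}
Let $(\A,\B)$ be a complete cotorsion pair over any ring, with $\B$ closed under direct limits. Then $\B$ is enveloping if and only if $\A$ contains a sufficient class which is closed under direct limits.
\end{thm}
\begin{proof}
If $\B$ is enveloping, the cokernels of envelopes form such a class by Proposition~\ref{P:cokernels}.

The converse is Enochs' argument \cite[Section 2.2]{Xu}, which we recall to show that it needs no closure under extensions. Let $\C$ be sufficient and closed under direct limits, and fix a module $M$. Call $D\supseteq M$ admissible if $D\in\B$ and $D/M\in\C$. By a morphism we mean a map of admissible modules which fixes $M$. Admissible modules exist, there is a morphism from any one to any other, and their direct limits along morphisms are admissible.

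Every admissible $D$ has a morphism $g\colon D\to D'$ such that $\Ker hg=\Ker g$ for all morphisms $h$ starting at $D'$. Otherwise transfinite induction would give arbitrarily long strictly increasing chains of submodules of $D$. Repeating this step countably many times and passing to the limit, we obtain an admissible $E$ such that every morphism starting at $E$ is injective.

Suppose that a morphism $f\colon E\to E$ is not surjective. Build a well-ordered system of copies $E_\alpha$ of $E$, using $f$ at successor steps, and at limit steps any morphism from the direct limit of the earlier terms to $E$. All its maps are injective, so $E_\alpha\cong E$ contains a strictly increasing chain of submodules of length $\alpha$. This is impossible for large $\alpha$. Hence $M\subseteq E$ is an envelope.
\end{proof}

\section{Enveloping tilting classes over arbitrary rings}\label{S:general}

Here $R$ is any ring, $T$ is an $n$-tilting module, and $(\A,\T)$ is its cotorsion pair. Theorem~\ref{T:converse} applies to this pair. We now examine when the sufficient class can also be taken closed under extensions.

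\begin{lem}\label{L:generate}
For every tilting coresolution~\eqref{E:cores},
\[
\T=(T_0\oplus\dots\oplus T_n)^\perp=\{A_1,\dots,A_n\}^{\perp_1}.
\]
A subclass of $\A$ which contains $A_1,\dots,A_n$ and is closed under extensions and direct limits is sufficient.
\end{lem}
\begin{proof}
The first class is contained in the second, and the second in the third by dimension shifting. The third is contained in the class $\E$ of all modules $M$ such that $\Hom_R(-,M)$ leaves~\eqref{E:cores} exact.

Let $M\in\E$, and let $W=T^{(\Hom_R(T,M))}\to M$ be the canonical map. It is surjective, since every map $R\to M$ extends to $T_0$. It remains surjective under each $\Hom_R(T_i,-)$. As $W\in\E$, the long exact homology sequence shows that its kernel belongs to $\E$. So $M$ has a resolution by modules in $\Add T$. If $M'$ is the $n$-th syzygy in this resolution, then $\Ext^k_R(T,M)\cong\Ext_R^{k+n}(T,M')=0$ for $k\geq1$. Thus $\E\subseteq\T$.

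The last statement follows from the Eklof--Trlifaj theorem applied to $\{A_1,\dots,A_n\}$.
\end{proof}

\begin{thm}\label{T:general}
For an $n$-tilting class $\T$ over any ring, consider the following conditions.
\begin{enumerate}
\item[(i)] $\T$ is enveloping.
\item[(ii)] $\A$ contains a sufficient class closed under direct limits.
\item[(iii)] $\A$ contains a sufficient class closed under direct limits and extensions.
\item[(iv)] There is a tilting coresolution in which $T_1\oplus\dots\oplus T_n$ has a perfect decomposition.
\end{enumerate}
Then \textup{(i)$\Leftrightarrow$(ii)$\Leftarrow$(iii)$\Leftrightarrow$(iv)}. If $n=1$, all four conditions are equivalent.
\end{thm}
\begin{proof}
The equivalence (i)$\Leftrightarrow$(ii) is Theorem~\ref{T:converse}, and (iii)$\Rightarrow$(ii) is trivial.

(iii)$\Rightarrow$(iv) Let $\C$ be such a class. Starting from $A_0=R$, choose special preenvelopes $0\to A_i\to T_i\to A_{i+1}\to0$ with $A_{i+1}\in\C$, for $i<n$. Since $\pdim T\leq n$, the module $T_n=A_n$ lies in $\T$. All the $T_i$ lie in $\A\cap\T$, so we have a tilting coresolution. Put $T'=T_1\oplus\dots\oplus T_n$. The closure properties of $\C$ give $\Add T'\subseteq\C$.

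For a totally ordered direct system $(M_\alpha)$ in $\Add T'$ we then have $\varinjlim M_\alpha\in\A$. The kernel of $\bigoplus M_\alpha\to\varinjlim M_\alpha$ is a directed union of summands of $\bigoplus M_\alpha$, so it lies in $\T$. Hence this map splits.

(iv)$\Rightarrow$(iii) Put $T'=T_1\oplus\dots\oplus T_n$ and $\C_0=\Add T'$. For $m\geq1$, let $\C_m$ consist of the modules $C$ admitting an exact sequence
\begin{equation}\label{E:Cm}
0\to C\to W\to C'\to0\qquad\text{with }W\in\C_0\text{ and }C'\in\C_{m-1}.
\end{equation}
We have $\C_m\subseteq\A$, so $\Ext^1_R(\C_m,\C_0)=0$. By the horseshoe lemma and induction, each $\C_m$ is closed under extensions.

The class $\C_0$ is closed under direct limits. Assume that $\C_{m-1}$ is too, and let $(C_\alpha)_{\alpha<\kappa}$ be a continuous well-ordered system in $\C_m$. We extend it to a direct system of sequences $0\to C_\alpha\to W_\alpha\to C'_\alpha\to0$ of the form~\eqref{E:Cm}. At $0$ and at a successor we choose any such sequence; the map $C_\alpha\to C_{\alpha+1}\to W_{\alpha+1}$ extends to $W_\alpha$ because $\Ext^1_R(C'_\alpha,W_{\alpha+1})=0$. At a limit ordinal we take the direct limit of the earlier sequences, which again has the form~\eqref{E:Cm}. Doing so at $\kappa$ shows that $\varinjlim C_\alpha\in\C_m$.

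Finally $A_1,\dots,A_n\in\C_{n-1}$, so $\C_{n-1}$ is sufficient by Lemma~\ref{L:generate}.

Now let $n=1$ and assume (i). The cokernels of envelopes lie in $\A\cap\T$, since $\T$ is closed under quotients. So every extension of two of them splits, and they form a class as in (iii) by Lemma~\ref{L:sums} and Proposition~\ref{P:cokernels}.
\end{proof}

The assumption $n=1$ cannot be dropped from the last statement.

\begin{expl}\label{Ex:noncomm}
Let $k$ be a field. Let $R$ be the path algebra with relations whose modules are the complexes of vector spaces
\[
M=(M_2\xrightarrow{a}M_1\xrightarrow{b}M_0),\qquad ba=0,
\]
equipped with a linear endomorphism $x$ of $M_2$. The ring $R$ is the direct sum of the projective modules $P_0=(0,0,k)$, $P_1=(0,k,k)$ and $P_2=(k[x],k[x],0)$. With $S=(0,k,0)$ and $X=(k[x],k[x]/k,0)$, there are exact sequences
\[
0\to P_0\to P_1\to S\to0,\qquad 0\to S\to P_2\to X\to0.
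\]
Thus $\Ext^*_R(X,M)$ is the cohomology of the complex $M$. It follows that $T=P_1\oplus P_2\oplus X$ is $2$-tilting, that $\T$ consists of the modules with $M_2\to M_1\to M_0\to0$ exact, and that $S,X\in\A$.

We claim that $\T$ is enveloping. Given $M$, choose complements $M_0=bM_1\oplus V_0$ and $\Ker b=aM_2\oplus V_1$. Push out the resulting map $(P_0\otimes_kV_0)\oplus(S\otimes_kV_1)\to M$ along the inclusions $P_0\subseteq P_1$ and $S\subseteq P_2$. This gives an exact sequence
\[
0\to M\to D\xrightarrow{\pi}C=(S\otimes_kV_0)\oplus(X\otimes_kV_1)\to0,
\]
where $D_2=M_2\oplus(k[x]\otimes_kV_1)$, $D_1=M_1\oplus V_0\oplus(xk[x]\otimes_kV_1)$ and $D_0=M_0$. Here $D\in\T$, and the kernel of $a\colon D_2\to D_1$ lies in $M_2$.

Let $g\colon C\to D$. As $X$ is generated by an element killed by $a$, the map $\pi g$ vanishes on $X\otimes_kV_1$. Moreover, $g$ sends $S\otimes_kV_0$ into $\Ker b=aD_2$, which $\pi$ sends into $X\otimes_kV_1$. So $(\pi g)^2=0$ and $1-g\pi$ is invertible. This proves the claim.

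Suppose that a class $\C$ satisfies condition (iii) of Theorem~\ref{T:general}. Being closed under summands, it contains the cokernels $S$ and $X$ of the envelopes of $P_0$ and $S$. Hence it contains $P_2$, and also the direct limit $L$ of $P_2\xrightarrow{x}P_2\xrightarrow{x}\cdots$. But the telescope sequence $0\to P_2^{(\omega)}\to P_2^{(\omega)}\to L\to0$ does not split, since $L_2=k[x,x^{-1}]$ is not projective over $k[x]$. So $L\notin\A$, a contradiction.
\end{expl}

\section{Gabriel topologies and tilting classes}\label{S:gab}

From now on $R$ is commutative, and unadorned tensor products are over $R$.

Our reference for Gabriel topologies is~\cite{Ste75}. A Gabriel topology $\G$ is \emph{finitely generated} if it has a basis of finitely generated ideals; we write $\G^f$ for the set of finitely generated ideals in $\G$. In this case a module is $\G$-torsion if and only if its support is contained in $\G\cap\Spec R$ \cite[Section 2]{HS}. A module $M$ is \emph{$\G$-closed} if $\Hom_R(R/J,M)=0=\Ext^1_R(R/J,M)$ for all $J\in\G$. The module of quotients $M\to M_\G$ is characterised as a map to a $\G$-closed module with $\G$-torsion kernel and cokernel. If $M=R/I$, it is a homomorphism of commutative rings.

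The topology $\G$ is \emph{perfect} if $JR_\G=R_\G$ for all $J\in\G$. Then $R\to R_\G$ is a flat ring epimorphism and $\G=\{J\mid JR_\G=R_\G\}$. Up to equivalence, every flat ring epimorphism arises in this way \cite[Chapter XI, Theorem 2.1 and Proposition 3.4]{Ste75}.

For a finitely generated ideal $I$, let $K_\bullet(I)$ be the Koszul complex on a finite set of generators. Its dual $K^\bullet(I)$ is isomorphic to a shift of it. The Koszul homology $H_j(I;M)$ and cohomology $H^j(I;M)$ are annihilated by $I$. They all vanish if $M$ is a module over a commutative $R$-algebra $B$ with $IB=B$. By \cite[Section 3]{HS}, $H_j(I;M)$ vanishes for all $j\leq i$ if and only if $\Tor_j^R(R/I,M)$ does, and likewise for $H^j(I;M)$ and $\Ext^j_R(R/I,M)$.

\begin{thm}[{\cite[Theorem 6.2]{HS}}]\label{T:HS}
The $n$-tilting classes over $R$ correspond bijectively to the sequences $\G_0\supseteq\dots\supseteq\G_{n-1}$ of finitely generated Gabriel topologies such that $\Ext^i_R(R/I,R)=0$ for all $i<n$ and $I\in\G_i^f$. The class of such a sequence is
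\[
\T=\{M\mid \Tor_i^R(R/I,M)=0\text{ for all }i<n\text{ and }I\in\G_i^f\}.
\]
\end{thm}

We fix an $n$-tilting module $T$, its cotorsion pair $(\A,\T)$ and the corresponding sequence. Since the sequence is descending, for $I\in\G_i^f$ and $j\leq i$ we have $H^j(I;R)=0$ and $H_j(I;M)=0$ for all $M\in\T$. Conversely, the latter conditions define $\T$. Put
\[
\G_n=\{R\},\qquad X_i=\G_i\cap\Spec R,\qquad Y_i=X_{i-1}\setminus X_i\quad(1\leq i\leq n).
\]
For a prime $\p$, let $\kappa(\p)$ be its residue field and $d(\p)$ the least $i$ with $\p\notin X_i$. Note that $JR_\p=R_\p$ whenever $J\in\G_i$ and $\p\notin X_i$.

\begin{lem}\label{L:pd}
Let $0\leq i\leq n$, and let $B$ be a commutative $R$-algebra with $JB=B$ for all $J\in\G_i$. Then $\Ext^k_R(A,Z)=0$ for all $A\in\A$, all $B$-modules $Z$ and all $k>i$. In particular, $\pdim_{R_\p}A_\p\leq d(\p)$ for every $A\in\A$ and every prime $\p$.
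\end{lem}
\begin{proof}
For $j<n$ and $I\in\G_j^f$, let $S_{I,j}$ be the cokernel of $K^j(I)\to K^{j+1}(I)$. It has the free resolution $0\to K^0(I)\to\dots\to K^{j+1}(I)$, so
\[
\Ext^k_R(S_{I,j},M)\cong H_{j+1-k}(I;M)\qquad(k\geq1).
\]
Thus $M\in\T$ if and only if $\Ext^1_R(S_{I,j},M)=0$ for all $j$ and $I$.

Let $Z'$ be an $i$-th cosyzygy of the $R$-module $Z$. Then $\Ext^1_R(S_{I,j},Z')\cong H_{j-i}(I;Z)$. This vanishes trivially if $j<i$, and it vanishes if $j\geq i$ because then $IB=B$. So $Z'\in\T$, which gives the first claim. For the second take $B=R_\p$.
\end{proof}

\begin{lem}\label{L:fibre}
Let $1\leq i\leq n$. Let $B$ be a commutative $R$-algebra such that $IB=0$ for some $I\in\G_{i-1}^f$, and $JB=B$ for all $J\in\G_i$. For $W\in\Add T$, the $B$-module $P=\Tor^R_i(W,B)$ is projective. For every $B$-module $Z$ we have $\Tor_i^R(W,Z)\cong P\otimes_BZ$, and $\Tor_j^R(W,Z)=0$ for $j\neq i$.
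\end{lem}
\begin{proof}
Let $Q$ be a finite projective resolution of $W$. Since $W\in\T$, the complex $Q\otimes R/I$ is exact, hence split exact, in homological degrees less than $i$. The same then holds for $Q\otimes B$. Since $W\in\A$, Lemma~\ref{L:pd} shows that $\Hom_B(Q\otimes B,Z)$ has no cohomology in degrees greater than $i$, for any $B$-module $Z$. So $Q\otimes B$ is split exact in those degrees as well. It is therefore homotopy equivalent to a projective module placed in degree $i$.
\end{proof}

Next we restate in local terms the perfectness condition of the introduction.

\begin{lem}\label{L:quotients}
For $1\leq i\leq n$ and $I\in\G_{i-1}$, the ring $(R/I)_{\G_i}$ is perfect if and only if
\begin{equation}\tag{P}\label{E:P}
V(I)\cap Y_i\text{ is finite, and }R_\p/I_\p\text{ is perfect for every }\p\in V(I)\cap Y_i.
\end{equation}
\end{lem}
\begin{proof}
Put $B=(R/I)_{\G_i}$ and note that $V(I)\cap Y_i=V(I)\setminus X_i$. For $\p$ in this set, $B_\p\cong R_\p/I_\p$.

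Suppose that $B$ is perfect. It is a finite product of local perfect rings, each with a single prime ideal, and $B_\p$ is a product of some of these factors. As $B_\p$ is local, it is one factor, and the prime of that factor lies over $\p$. This gives~\eqref{E:P}.

Conversely, under~\eqref{E:P} the primes in $V(I)\cap Y_i$ are minimal over $I$, and the product $B'$ of the corresponding rings $R_\p/I_\p$ is perfect. The map $R/I\to B'$ becomes bijective at every prime outside $X_i$. Moreover $B'$ is $\G_i$-closed, because $JB'=B'$ for $J\in\G_i$. Hence $B\cong B'$.
\end{proof}

If \eqref{E:P} holds for an ideal, it holds for every larger one. So it suffices to verify it on $\G_{i-1}^f$.

\section{When a tilting class over a commutative ring is enveloping}\label{S:necessity}

Throughout this section we assume that $\T$ is enveloping. We show that $\G_0$ is perfect and that~\eqref{E:P} holds. Both facts come from the following consequence of Proposition~\ref{P:cokernels}.

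\begin{lem}\label{L:flat}
If $M\subseteq D$ is a $\T$-envelope and $F$ is a flat module, then $F\otimes M\subseteq F\otimes D$ is a $\T$-envelope.
\end{lem}
\begin{proof}
Let $\pi\colon D\to C$ be the cokernel. The module $F$ is a direct limit of finitely generated free modules. So $F\otimes D\in\T$, and $F\otimes C\in\A$ by Lemma~\ref{L:sums} and Proposition~\ref{P:cokernels}. Hence we have a special preenvelope.

Let $g\colon F\otimes C\to F\otimes D$. Choose an exact sequence $0\to F'\to P\to F\to0$ with $P$ free, and let $q\colon P\otimes D\to F\otimes D$ be the induced map. Its kernel $F'\otimes D$ lies in $\T$, as $F'$ is flat. So $g=q\tilde g$ for some $\tilde g\colon F\otimes C\to P\otimes D$. The endomorphism $1-\tilde g(F\otimes\pi)q$ of $P\otimes D$ fixes $P\otimes M$, so it is invertible by Lemma~\ref{L:sums}. It is the identity on $\Ker q$. Hence the endomorphism $1-g(F\otimes\pi)$ which it induces on $F\otimes D$ is invertible too.
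\end{proof}

\begin{prop}\label{P:G0}
The Gabriel topology $\G_0$ is perfect, and $R\to R_{\G_0}$ is a $\T$-envelope.
\end{prop}
\begin{proof}
Let $R\subseteq T_0$ be the envelope. If $\q\notin X_0$, then $R_\q\in\T$, and Lemma~\ref{L:flat} gives $(T_0/R)_\q=0$. So $T_0/R$ is $\G_0$-torsion.

The next step follows \cite[Lemma 5.1]{BLG}. Let $J\in\G_0$. Since $JT_0=T_0$, we can write $1=\sum a_jz_j$ with $a_j\in J$ and $z_j\in T_0$. Choose endomorphisms $g_j$ of $T_0$ with $g_j(1)=z_j$. Then $\sum a_jg_j$ fixes $R$, so it is an automorphism. It acts as zero on $\Ext^*_R(R/J,T_0)$, so these groups vanish.

Thus $T_0$ is $\G_0$-closed, and $T_0\cong R_{\G_0}$ over $R$. In particular, $JR_{\G_0}=R_{\G_0}$ for all $J\in\G_0$.
\end{proof}

\begin{lem}\label{L:W}
For every $\p\in X_0$ there is a nonzero $R_\p$-module $W(\p)\in\Add T$ such that $F\otimes W(\p)=0$ for every flat module $F$ with $F\otimes\kappa(\p)=0$.
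\end{lem}
\begin{proof}
Let $C$ be the cokernel of the envelope of $\kappa(\p)$. It is nonzero because $\kappa(\p)\notin\T$. Let $C\subseteq W(\p)$ be the envelope of $C$. Since $C\in\A$, we have $W(\p)\in\A\cap\T$.

By Lemma~\ref{L:flat} and the uniqueness of envelopes, this two-step construction commutes with tensoring by a flat module. Tensoring by $R_\p$ gives $W(\p)\cong W(\p)_\p$. Tensoring by $F$ with $F\otimes\kappa(\p)=0$ gives $F\otimes W(\p)=0$.
\end{proof}

\begin{prop}\label{P:perfect}
Condition~\eqref{E:P} holds for all $1\leq i\leq n$ and $I\in\G_{i-1}$.
\end{prop}
\begin{proof}
We may assume that $I$ is finitely generated. Put $Y=V(I)\cap Y_i$.

Let $\p\in Y$, $W=W(\p)$ and $B=R_\p/I_\p$. By Lemma~\ref{L:fibre}, $P=\Tor_i^R(W,B)$ is a projective, hence free, module over the local ring $B$. Every $a\in\p$ acts locally nilpotently on $W$, because $R[a^{-1}]\otimes W=0$. Thus $H^0(I;W)\neq0$, and so some $\Tor_j^R(W,R/I)\cong\Tor_j^R(W,B)$ is nonzero. By Lemma~\ref{L:fibre} we conclude that $P\neq0$ and
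\begin{equation}\label{E:nonzero}
\Tor_i^R(W(\p),\kappa(\p))\neq0.
\end{equation}
Given $a_1,a_2,\ldots\in\p$, let $F$ be the direct limit of $R\xrightarrow{a_1}R\xrightarrow{a_2}\cdots$. Then $F\otimes\kappa(\p)=0$, so $F\otimes P\cong\Tor_i^R(F\otimes W,B)=0$. Hence $F\otimes B=0$, which means that $a_1\cdots a_m=0$ in $B$ for some $m$. So the maximal ideal of $B$ is T-nilpotent and $B$ is perfect. In particular, every prime in $Y$ is minimal over $I$.

Suppose now that $Y$ is infinite. Choose a maximal ideal of $\prod_{\q\in Y}\kappa(\q)$ containing $\bigoplus_{\q\in Y}\kappa(\q)$. Let $\Omega$ be its residue field and $\p$ its preimage in $R$. The ideal $I$ annihilates this product, and every $J\in\G_i^f$ generates its unit ideal. Hence $\p\in Y$.

The field $\Omega$ is a quotient of $B'=\prod_{\q\in Y\setminus\{\p\}}\kappa(\q)$. By Lemma~\ref{L:fibre}, $P'=\Tor_i^R(W(\p),B')$ is a projective $B'$-module. For $\q\in Y\setminus\{\p\}$ there is an element of $\q$ outside $\p$. It acts bijectively on $W(\p)$ and as zero on $\kappa(\q)$, so
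\[
P'\otimes_{B'}\kappa(\q)\cong\Tor_i^R(W(\p),\kappa(\q))=0.
\]
A projective $B'$-module embeds in the product of these fibres, so $P'=0$. Therefore
\[
\Tor_i^R(W(\p),\kappa(\p))\otimes_{\kappa(\p)}\Omega\cong\Tor_i^R(W(\p),\Omega)\cong P'\otimes_{B'}\Omega=0,
\]
contrary to~\eqref{E:nonzero}.
\end{proof}

\section{The Cousin complex and the characterisation}\label{S:cousin}

Until Theorem~\ref{T:main} we assume that $\G_0$ is perfect and that~\eqref{E:P} holds for all $1\leq i\leq n$ and $I\in\G_{i-1}$. Write $U=R_{\G_0}$. We first construct an exact complex of Cousin type, and then prove that it is a tilting coresolution.

Every $\p\in Y_i$ is minimal in $X_{i-1}$. Indeed, a prime $\q\subseteq\p$ in $X_{i-1}$ contains some $I\in\G_{i-1}^f$, and $R_\p/I_\p$ has only one prime.

For a finitely generated ideal $I$, we denote by $\check H^j_I$ the \v{C}ech cohomology on a finite set of generators of $I$. Over a noetherian ring it is local cohomology.

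\begin{lem}\label{L:cousin}
There are exact sequences $0\to A_i\to T_i\to A_{i+1}\to0$ for $0\leq i\leq n$, with $A_0=R$, $T_0=U$ and $A_{n+1}=0$, such that $T_i\in\T$ for all $i$ and the following hold for $1\leq i\leq n$.
\begin{enumerate}
\item[(i)] $A_i$ is $\G_{i-1}$-torsion and $\G_i$-torsion-free, and $\fdim A_i\leq i$.
\item[(ii)] $K^\bullet(I)\otimes A_i\simeq K^\bullet(I)[i]$ in the derived category, for every $I\in\G_{i-1}^f$.
\item[(iii)] $T_i=\bigoplus_{\p\in Y_i}T(\p)$, where $T(\p)=(A_i)_\p$. Every element of $\p$ acts locally nilpotently on $T(\p)$.
\item[(iv)] If $\p\in Y_i$ and $\p\supseteq I\in\G_{i-1}^f$, then $\check H^i_I(R_\p)\cong T(\p)$ and $\check H^j_I(R_\p)=0$ for $j\neq i$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $R\to U$ is injective, as $R$ is $\G_0$-torsion-free. Its cokernel $A_1$ is $\G_0$-torsion of flat dimension at most one. Also $H_*(J;U)=0$ for $J\in\G_0^f$, so $U\in\T$.

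Suppose that $T_0,\dots,T_{i-1}\in\T$ and $A_i$ have been constructed, that $A_i$ is $\G_{i-1}$-torsion with $\fdim A_i\leq i$, and that
\begin{equation}\label{E:acyclic}
H_*(J;T_j)=0\qquad\text{for all }J\in\G_j^f
\end{equation}
whenever $j<i$. Then (ii) holds. For $J\in\G_i^f$ it gives $\Hom_R(R/J,A_i)\cong H^i(J;R)=0$, which completes (i).

Define $T_i$ as in (iii). Each element of $A_i$ is annihilated by some $I\in\G_{i-1}^f$. By~\eqref{E:P}, it has nonzero image in only finitely many $T(\p)$, and these images are annihilated by a power of each element of the respective prime $\p$. This proves (iii) and gives a natural map $A_i\to T_i$.

This map is bijective after localising at any $\q\notin X_i$. If $\q\notin X_{i-1}$, both sides vanish. If $\q\in Y_i$, then $T(\p)_\q=0$ for every other $\p\in Y_i$, since $\p\not\subseteq\q$. So the kernel and the cokernel $A_{i+1}$ are $\G_i$-torsion, and the kernel vanishes by (i). As $\fdim T_i\leq i$, we get $\fdim A_{i+1}\leq i+1$. For $i=n$ the cokernel is zero, since $\G_n=\{R\}$.

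Clearly \eqref{E:acyclic} holds for $j=i$. For $j<i$ and $I\in\G_j^f$, the connecting maps give embeddings
\[
H_j(I;A_i)\hookrightarrow H_{j-1}(I;A_{i-1})\hookrightarrow\dots\hookrightarrow H_{-1}(I;A_{i-j-1})=0,
\]
because $T_0,\dots,T_{i-1}\in\T$. Localising, we get $H_j(I;T_i)=0$. Hence $T_i\in\T$, and the induction is complete.

For (iv), the \v{C}ech complex $\check C$ of $I=(a_1,\dots,a_r)$ is the direct limit of the complexes $K^\bullet(a_1^m,\dots,a_r^m)$. By~\eqref{E:acyclic}, $\check C\otimes T_j$ is acyclic for $j<i$. So $\check C\otimes R_\p\simeq\check C\otimes T(\p)[-i]$, which is $T(\p)[-i]$ by (iii).
\end{proof}

We work in the derived category $\D(R)$, with cohomological grading. Let $\U$ be the class of complexes $Q$ such that $\RHom_R(Q,D)\in\D^{\leq0}$ for all $D\in\T$. It is closed under extensions, direct sums, direct summands and the shift $[-1]$. The modules in $\U$ are exactly those in $\A$.

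\begin{lem}\label{L:key}
Let $\p\in Y_i$. Let $Q$ be a bounded complex of flat $R_\p$-modules, concentrated in degrees $\geq-i$, such that $Q\otimes R[a^{-1}]$ is acyclic for all $a\in\p$. Then $Q\in\U$.
\end{lem}
\begin{proof}
We use descending induction on $i$. For $j>i$ and $\q\in Y_j$, the induction hypothesis applies to a flat resolution of $T(\q)$ of length $j$ over $R_\q$. So $T_j\in\A$ for $j>i$, and hence $A_{i+1}\in\A$. This also holds for $i=n$, as $A_{n+1}=0$.

Choose $I=(a_1,\dots,a_r)\in\G_{i-1}^f$ contained in $\p$, and put $K=K^\bullet(I)$. We first show that $K_\p[i]\in\U$. For $D\in\T$ and $k\geq1$ we have $H^k\RHom_R(K[i],D)\cong H_{i-k}(I;D)=0$. So $K\otimes A_i\simeq K[i]$ lies in $\U$. The complex $K\otimes A_{i+1}$ also lies in $\U$, being a bounded complex of modules of $\A$ in nonnegative degrees. Hence $K\otimes T_i\in\U$, and so does its summand $K\otimes T(\p)\simeq K_\p[i]$.

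Now fix $D\in\T$, and put $Y=\RHom_R(Q,D)$ and $Z=\RHom_R(K_\p,D)$. We regard $Z$ as an object of $\D(R_\p)$. By the previous paragraph $Z\in\D^{\leq-i}$. Its cohomology is bounded and consists of modules over the perfect ring $B=R_\p/I_\p$.

Since flat $B$-modules are projective, $Q\otimes_{R_\p}B$ is a bounded complex of projective $B$-modules in degrees $\geq-i$. So for every $B$-module $H$,
\[
\RHom_{R_\p}(Q,H)\simeq\Hom_B(Q\otimes_{R_\p}B,H)\in\D^{\leq i}.
\]
Filtering $Z$ by its truncations, we obtain
\[
K_\bullet(I)\otimes Y\simeq\RHom_R(Q\otimes K,D)\simeq\RHom_{R_\p}(Q,Z)\in\D^{\leq0}.
\]

It remains to deduce $Y\in\D^{\leq0}$, which is a standard Nakayama argument. Put $Y^{(j)}=K_\bullet(a_1,\dots,a_j)\otimes Y$ for $0\leq j\leq r$. The assumption on $Q$ gives $\RHom_R(R[a^{-1}],Y^{(j)})=0$ for all $a\in I$. Suppose that $Y^{(j)}\in\D^{\leq0}$ for some $j\geq1$, and let $H=H^k(Y^{(j-1)})$ with $k>0$. Then $H=a_jH$, because $H/a_jH$ embeds in $H^k(Y^{(j)})$. Since $\pdim R[a_j^{-1}]\leq1$, the module $\Hom_R(R[a_j^{-1}],H)$ is a quotient of $H^k\RHom_R(R[a_j^{-1}],Y^{(j-1)})=0$. These two facts force $H=0$. Descending from $j=r$, we get $Y=Y^{(0)}\in\D^{\leq0}$.
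\end{proof}

\begin{prop}\label{P:in-A}
The complex $0\to R\to U\to T_1\to\dots\to T_n\to0$ of Lemma~\ref{L:cousin} is a tilting coresolution. A module $N$ belongs to $\A$ provided that $N\otimes U$ is a projective $U$-module and $\fdim_{R_\p}N_\p\leq d(\p)$ for all $\p\in X_0$.
\end{prop}
\begin{proof}
Lemma~\ref{L:key} gives $T(\p)\in\A$ for all $\p\in X_0$. So $T_i$ and $A_i$ lie in $\A$ for $i\geq1$, and so does the extension $U$ of $A_1$ by $R$. Thus every $T_i$ lies in $\A\cap\T=\Add T$.

Tensoring the coresolution with $N$ shows that, in $\D(R)$, the module $N$ is a finite iterated extension of $N\otimes U$ and of the objects
\[
N\otimes^{\mathbf L}T_i[-i]\simeq\bigoplus_{\p\in Y_i}N_\p\otimes^{\mathbf L}_{R_\p}T(\p)[-i]\qquad(1\leq i\leq n).
\]
We have $N\otimes U\in\Add U\subseteq\A$. For $\p\in Y_i$, both $N_\p$ and $T(\p)$ have flat resolutions of length $i$ over $R_\p$. So the summand at $\p$ is represented by a complex of flat $R_\p$-modules in degrees $-i,\dots,i$, which becomes acyclic after inverting any element of $\p$. It lies in $\U$ by Lemma~\ref{L:key}. Hence $N\in\U$.
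\end{proof}

We now drop the standing assumption of this section and state the main result.

\begin{thm}\label{T:main}
Let $R$ be a commutative ring and $(\A,\T)$ an $n$-tilting cotorsion pair. Let $\G_0\supseteq\dots\supseteq\G_{n-1}$ be the associated Gabriel topologies, and put $\G_n=\{R\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\T$ is enveloping.
\item[(ii)] $\G_0$ is perfect, and $(R/I)_{\G_i}$ is a perfect ring for all $1\leq i\leq n$ and $I\in\G_{i-1}$.
\item[(iii)] The $\G_0$-torsion modules in $\A$ form a sufficient class closed under direct limits.
\item[(iv)] There is a tilting coresolution in which $T_1\oplus\dots\oplus T_n$ has a perfect decomposition.
\end{enumerate}
If these conditions hold, then $\T$ is induced by the tilting module
\[
R_{\G_0}\oplus\bigoplus_{\p\in X_0}\check H^{d(\p)}_{I(\p)}(R_\p),
\]
where $I(\p)$ is any ideal of $\G^f_{d(\p)-1}$ contained in $\p$. Moreover, each $X_i$ with $i\geq1$ arises from $X_{i-1}$ by removing its minimal elements, so $\T$ is determined by $\G_0$.
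\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) Combine Propositions~\ref{P:G0} and~\ref{P:perfect} with Lemma~\ref{L:quotients}.

(ii)$\Rightarrow$(iii) By Lemma~\ref{L:quotients}, the results of this section apply. Let $N$ be a direct limit of $\G_0$-torsion modules in $\A$. It is $\G_0$-torsion, so $N\otimes U=0$, and $\fdim_{R_\p}N_\p\leq d(\p)$ for all $\p$ by Lemma~\ref{L:pd}. So $N\in\A$ by Proposition~\ref{P:in-A}. The class in (iii) is also closed under extensions and contains the modules $A_1,\dots,A_n$ of Lemma~\ref{L:cousin}. It is sufficient by Lemma~\ref{L:generate}.

(iii)$\Rightarrow$(iv)$\Rightarrow$(i) These follow from Theorem~\ref{T:general}.

The displayed module is $T_0\oplus\dots\oplus T_n$ by Lemma~\ref{L:cousin}. It is a tilting module inducing $\T$ by Proposition~\ref{P:in-A} and Lemma~\ref{L:generate}.

We have seen that the primes in $Y_i$ are minimal in $X_{i-1}$. Suppose that some $\p\in X_i$ is minimal in $X_{i-1}$, and choose $J\in\G_i^f$ contained in $\p$. The $R_\p$-module $(A_i)_\p$ is supported only at the maximal ideal, so each of its elements is annihilated by a power of $J$. Since $H^0(J;A_i)_\p=0$, it follows that $(A_i)_\p=0$. By Lemma~\ref{L:cousin}(ii), $K^\bullet(J)_\p$ is then acyclic, contradicting $J\subseteq\p$.
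\end{proof}

For $n=1$ we have $(R/I)_{\G_1}=R/I$, so the equivalence of (i) and (ii) is the theorem of Bazzoni and Le Gros \cite[Theorem 8.7]{BLG}.

\begin{cor}\label{C:noeth}
Let $R$ be commutative noetherian. A tilting class $\T$ is enveloping if and only if $\G_0$ is perfect and $d(\p)=\hgt\p$ for all $\p\in X_0$. The assignment $\T\mapsto R_{\G_0}$ is a bijection from the enveloping tilting classes to the equivalence classes of flat injective ring epimorphisms $R\to U$ for which the rings $R_\p$ with $\p U=U$ are Cohen--Macaulay of bounded dimension.
\end{cor}
\begin{proof}
Let $\T$ be enveloping and $\p\in Y_i$. Any ideal of $\G_{i-1}$ contained in $\p$ is $\p$-primary after localising at $\p$. By Lemma~\ref{L:cousin}(iv), the local cohomology of $R_\p$ is concentrated in degree $i$. So $R_\p$ is Cohen--Macaulay of dimension $i$.

Conversely, suppose that $d=\hgt$ on $X_0$, and let $I\in\G_{i-1}$. All primes containing $I$ have height at least $i$, so those in $Y_i$ are minimal over $I$. Hence~\eqref{E:P} holds.

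The assignment is injective by Theorem~\ref{T:main}. Given $R\to U$ as in the statement, put $X_i=\{\p\mid\p U=U,\ \hgt\p>i\}$ and $\G_i=\{I\mid V(I)\subseteq X_i\}$. No prime with $\p U=U$ is associated to $R$, so $\G_0$ is the topology of $R\to U$. The $X_i$ are empty for large $i$. The grade of a proper ideal $I\in\G_i$ is the least depth of $R_\p$ for $\p\supseteq I$, which exceeds $i$. By Theorem~\ref{T:HS} the sequence defines a tilting class, which is enveloping by the first part.
\end{proof}

\begin{cor}\label{C:covers}
Let $(\A,\T)$ be an $n$-tilting cotorsion pair over a commutative ring. Then $\A$ is covering if and only if condition \textup{(ii)} of Theorem~\ref{T:main} holds and $R_{\G_0}$ is a perfect ring.
\end{cor}
\begin{proof}
By \cite{AST} (see also \cite{BPS}), $\A$ is covering if and only if it is closed under direct limits. In that case $\T$ is enveloping, so it suffices to prove the equivalence when the conditions of Theorem~\ref{T:main} hold. Then $U=R_{\G_0}$ lies in $\A$, and every $U$-module lies in $\T$. So $\Ext^1_U(A\otimes U,Z)\cong\Ext^1_R(A,Z)=0$ for $A\in\A$ and every $U$-module $Z$, that is, $A\otimes U$ is projective over $U$.

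If $\A$ is closed under direct limits, then it contains every flat $U$-module $F$, and $F\cong F\otimes U$ is projective over $U$. So $U$ is perfect.

Conversely, let $U$ be perfect and let $N$ be a direct limit of modules in $\A$. Then $N\otimes U$ is flat, hence projective, over $U$. By Lemma~\ref{L:pd} and Proposition~\ref{P:in-A}, $N\in\A$.
\end{proof}

The first example below shows that the two requirements in Theorem~\ref{T:main}(ii) are independent. The second gives non-noetherian instances for every $n$.

\begin{expl}
Let $R=k[x,y]$ for a field $k$, let $\m=(x,y)$, and let $n=2$. If $X_0=V(x)$ and $X_1$ is the set of all closed points of $X_0$, the tilting class is enveloping. If $X_0=V(x)$ and $X_1=\{\m\}$, then $\G_0$ is perfect but~\eqref{E:P} fails. If $X_0=X_1=\{\m\}$, then~\eqref{E:P} holds but $\G_0$ is not perfect, since $R_{\G_0}=R$.
\end{expl}

\begin{expl}
Let $(\Lambda,\m,k)$ be a commutative local perfect ring which is not artinian, and let $R=\Lambda[x_1,\dots,x_n]$. The ideal $\m R$ is T-nilpotent by K\H{o}nig's lemma. Let $\G_i$ consist of the ideals whose image in $R/\m R=k[x_1,\dots,x_n]$ is the unit ideal or has height greater than $i$. The module $R$ is a transfinite extension of copies of $R/\m R$, so $H^j(I;R)=0$ for $I\in\G_i^f$ and $j\leq i$. Thus the sequence defines an $n$-tilting class.

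The topology $\G_0$ is that of the localisation at $\m R$. The rings $R_\p/I_\p$ in~\eqref{E:P} are artinian modulo a T-nilpotent ideal, and there are finitely many of them for each $I$. So the class is enveloping.
\end{expl}

The assumption in Theorem~\ref{T:converse} that $\B$ is closed under direct limits holds for all tilting classes, but our proof depends on it. Without it one meets an analogue for envelopes of Enochs' conjecture on covers. That conjecture, for arbitrary classes of modules, has recently been shown to fail under $V=L$~\cite{Z}.

\begin{ques}
Let $(\A,\B)$ be any cotorsion pair with $\B$ enveloping. Does $\A$ contain a sufficient class closed under direct limits?
\end{ques}

\begin{thebibliography}{BLG22}

\bibitem[AR94]{AR}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

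\bibitem[AS06]{AS}
L.~Angeleri H\"ugel and M.~Saor\'{\i}n, \emph{Modules with perfect decompositions}, Math. Scand. \textbf{98} (2006), 19--43.

\bibitem[A\v{S}T18]{AST}
L.~Angeleri H\"ugel, J.~\v{S}aroch and J.~Trlifaj, \emph{Approximations and Mittag-Leffler conditions: the applications}, Israel J. Math. \textbf{226} (2018), 757--780.

\bibitem[Bas60]{Bass}
H.~Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem[Baz10]{B}
S.~Bazzoni, \emph{Divisible envelopes, $\mathcal P_1$-covers and weak-injective modules}, J. Algebra Appl. \textbf{9} (2010), 531--542.

\bibitem[BLG21]{BLG2}
S.~Bazzoni and G.~Le Gros, \emph{Covering classes and $1$-tilting cotorsion pairs over commutative rings}, Forum Math. \textbf{33} (2021); arXiv:2006.01176.

\bibitem[BLG22]{BLG}
S.~Bazzoni and G.~Le Gros, \emph{Enveloping classes over commutative rings}, arXiv:1901.07921, whose numbering we follow. Published as \emph{A characterisation of enveloping $1$-tilting classes over commutative rings}, J. Pure Appl. Algebra \textbf{226} (2022).

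\bibitem[BP21]{BP}
S.~Bazzoni and L.~Positselski, \emph{Covers and direct limits: a contramodule-based approach}, Math. Z. \textbf{299} (2021); arXiv:1907.05537.

\bibitem[BP\v{S}]{BPS}
S.~Bazzoni, L.~Positselski and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Projective covers of flat contramodules}, arXiv:1911.11720.

\bibitem[GT12]{GT12}
R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, 2nd ed., De Gruyter Exp. Math. 41, De Gruyter, 2012.

\bibitem[Hrb16]{H}
M.~Hrbek, \emph{One-tilting classes and modules over commutative rings}, J. Algebra \textbf{462} (2016), 1--22.

\bibitem[HLG]{HLG}
M.~Hrbek and G.~Le Gros, \emph{Restricted injective dimensions over Cohen--Macaulay rings}, arXiv:2305.18884.

\bibitem[HN\v{S}]{HNS}
M.~Hrbek, T.~Nakamura and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting complexes and codimension functions over commutative noetherian rings}, arXiv:2207.01309.

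\bibitem[H\v{S}20]{HS}
M.~Hrbek and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting classes over commutative rings}, Forum Math. \textbf{32} (2020), 235--267; arXiv:1701.05534.

\bibitem[LG21]{LG}
G.~Le Gros, \emph{Enveloping and $n$-tilting classes over commutative rings}, abstract of a talk on joint work with D.~Herbera, Ring Theory Seminar, Universitat Aut\`onoma de Barcelona, 2021.

\bibitem[Pos]{Pos}
L.~Positselski, \emph{Flat commutative ring epimorphisms of almost Krull dimension zero}, arXiv:2009.03389.

\bibitem[P\v{S}]{PS}
L.~Positselski and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Topologically semisimple and topologically perfect topological rings}, arXiv:1909.12203.

\bibitem[Ste75]{Ste75}
B.~Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math. Wiss. 217, Springer, 1975.

\bibitem[Xu96]{Xu}
J.~Xu, \emph{Flat covers of modules}, Lecture Notes in Math. 1634, Springer, 1996.

\bibitem[Zha26]{Z}
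C.~Zhang, \emph{A counterexample to Enochs' conjecture under $V=L$}, arXiv:2609.25495.

\end{thebibliography}

\end{document}
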